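\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{slemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newcommand{\F}{{\bf F}}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}

\title[Generators for Klein four invariants]{Generators for the modular invariants of the Klein four group and Noether's bound modulo transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct explicit generators for the ring of invariants of every finite dimensional representation of the Klein four group in characteristic two. Some of them disprove the conjecture, reported by Wehlau, that a modular ring of invariants is generated, modulo relative transfers, in degrees at most the group order. For an arbitrary finite group, we prove that this quotient has a degree bound independent of the representation if and only if the Sylow $p$-subgroups are cyclic.
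\end{abstract}

\section*{Introduction}

Writing down generators for a modular ring of invariants is hard even for very small groups. For the group of order two this was done, for all representations, by Richman \cite{R} (see also \cite{CH}). For groups of prime order, Wehlau \cite{W} reduced the problem to the invariant theory of binary forms. The Klein four group is the next test case, and the smallest non-cyclic one in the programme of Campbell, Shank and Wehlau \cite{CSW} on elementary abelian groups. Sezer and Shank \cite{SS} found the Noether numbers, Hilbert ideals and invariant fields of its indecomposable representations. They gave generators for the ring itself in small dimensions, and input for an algorithm in general. Depth, separating invariants and the Hilbert ideals of direct sums are treated in \cite{EF}, \cite{KS} and \cite{ES}. In this paper we give generators, by explicit formulae, for \emph{every} representation of the Klein four group, decomposable or not (Theorem~\ref{main}). To our knowledge, this is the first such theorem for a non-cyclic $p$-group in characteristic $p$.

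Some of the generators have large degree and are not relative transfers. This bears on a conjecture reported by Wehlau \cite[Conjecture~1.2]{E}: for any finite group $\Gamma$, the ring of invariants modulo the transfers from proper subgroups of a Sylow $p$-subgroup should be generated in degrees at most $|\Gamma|$. The conjecture is known for indecomposable representations of a group of order $p$, and Elmer \cite{E} proved it for certain symmetric powers of two dimensional representations of elementary abelian groups. We show that it fails for a $15$-dimensional representation of the Klein four group. More generally, a bound depending only on $\Gamma$ exists precisely when the Sylow $p$-subgroups are cyclic (Theorem~\ref{dichotomy}).

We fix some notation. The field $\F$ is algebraically closed and, except in section~\ref{mod}, has characteristic $2$. We write $G=\langle\sigma_1,\sigma_2\rangle$ for the Klein four group and put $\Delta_i:=\sigma_i+1$. For a representation $V$, let $S:=\F[V]=S(V^*)$ and $R:=S^G$, and let $R_+$ be the ideal of invariants without constant term. The transfer is $\Tr=\Delta_1\Delta_2$, the relative transfer from a subgroup $H$ is $\Tr_H^G$, and $N_G(f)$ is the product over the orbit of $f$. The indecomposable $\F G$-modules are $\F G$ and the following \cite[Chapter~4]{B}. In each case the $x_j$ are fixed, and basis vectors whose index is out of range are zero.
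\begin{itemize}
\item $L_a$ for $a\ge0$, with basis $x_0,\dots,x_a,y_1,\dots,y_a$, where $\Delta_1y_j=x_{j-1}$ and $\Delta_2y_j=x_j$.
\item $L_{-c}$ for $c\ge1$, with basis $x_1,\dots,x_c,y_1,\dots,y_{c+1}$, where $\Delta_1y_j=x_j$ and $\Delta_2y_j=x_{j-1}$.
\item $B_{m,\lambda}$ for $m\ge1$ and $\lambda\in\F$, with basis $x_1,\dots,x_m,y_1,\dots,y_m$, where $\Delta_1y_j=x_j$ and $\Delta_2y_j=\lambda x_j+x_{j-1}$.
\item $B_{m,\infty}$, which is $B_{m,0}$ with $\sigma_1$ and $\sigma_2$ interchanged.
\end{itemize}
In the notation of \cite{SS}, $L_e=\Omega^e(\F)^*$ and $B_{m,\lambda}=V_{m,\lambda}^*$. We write $X$ and $Y$ for the spans of the $x_j$ and the $y_j$. Every definition and argument for $\lambda=\infty$ is obtained from the one for $\lambda=0$ by interchanging $\sigma_1$ and $\sigma_2$.

The paper is organised as follows. Section~\ref{prelim} gives a test for a map to be an isomorphism up to free summands, in the spirit of Dade's lemma and Carlson's rank varieties. In section~\ref{ladders} we introduce ladders, strings and chains, together with their products and transvectants. The decompositions of tensor products which underlie these operations are classical (see Conlon \cite{Co}); what we need are the explicit maps. Section~\ref{indec} describes the symmetric algebra of each indecomposable module in these terms. It follows the pattern of the periodicity theorem of Almkvist and Fossum \cite{AF} and uses the quadratic invariants of \cite{SS}. The generating set is assembled in section~\ref{arbitrary}. Section~\ref{mod}, which concerns arbitrary finite groups, treats invariants modulo transfers.

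Our generating set is not minimal in general, and we do not find the relations. For cyclic Sylow subgroups we obtain the conjectured value $|\Gamma|$ of the bound only in the cases of Theorem~\ref{prime}.

\section{Preliminaries}\label{prelim}

For $\mu\in\F$ put $\delta_\mu:=\Delta_2+\mu\Delta_1$, and put $\delta_\infty:=\Delta_1$. These elements have square zero. For a module $M$, let $H_\mu(M):=\ker\delta_\mu/\operatorname{im}\delta_\mu$, and call the elements of $\ker\delta_\mu$ \emph{$\mu$-cycles}. We say that $0$, $1$ and $\infty$ are the \emph{rational} points, and attach to them the subgroups $G_0=\langle\sigma_2\rangle$, $G_1=\langle\sigma_1\sigma_2\rangle$ and $G_\infty=\langle\sigma_1\rangle$. If $\mu$ is rational and $G_\mu=\langle\sigma\rangle$, then $\delta_\mu$ is a unit multiple of $\sigma+1$. In this case the $\mu$-cycles are the $G_\mu$-invariants, $H_\mu(S)$ is a ring, and $B_{1,\mu}\cong\F[G/G_\mu]$.

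The homology of the indecomposable modules is read off from their bases.
\begin{itemize}
\item $H_\mu(L_a)$ has basis $x_0$ if $\mu\ne\infty$, and $x_a$ if $\mu=\infty$.
\item $H_\mu(L_{-c})$ has basis $\sum_i\mu^iy_{i+1}$ if $\mu\ne\infty$, and $y_{c+1}$ if $\mu=\infty$.
\item $H_\mu(B_{m,\lambda})$ has basis $y_1,x_m$ if $\mu=\lambda$, and is zero otherwise.
\end{itemize}
In particular, $M$ is free if and only if $H_\mu(M)=0$ for all $\mu$. We call a homomorphism an \emph{equivalence} if it induces an isomorphism on every $H_\mu$. Graded modules are treated one degree at a time.

\begin{lemma}\label{equiv}
Let $\phi:M\to N$ be an equivalence.
\begin{enumerate}
\item[(i)] $N^G=\phi(M^G)+\Tr(N)$.
\item[(ii)] $\phi\otimes1_U$ is an equivalence for every module $U$.
\item[(iii)] If $\Tr(M)=0$, then $\phi$ is injective and its image has a free complement.
\end{enumerate}
\end{lemma}
\begin{proof}
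Choose a surjection $F\to N$ with $F$ free, and let $K$ be the kernel of $M\oplus F\to N$. The exact homology triangle gives $H_\mu(K)=0$ for all $\mu$. Hence $K$ is free, so injective, and the surjection splits. Since $F^G=\Tr(F)$, we get (i). Since $F\otimes U$ and $K\otimes U$ are free, we get (ii). In (iii), an invariant in $\ker\phi$ lies in $K^G=\Tr(K)$, and therefore in $\Tr(M)=0$. So $\phi$ is injective. Its cokernel has no homology and is therefore free.
\end{proof}

Let $M$ be a tensor product or a symmetric algebra of non-free indecomposable modules. Grade $M$ by the degree in the variables $y_j$, and write $\delta_\mu=d_1+d_2+\cdots$, where $d_k$ lowers this degree by $k$. Let $E^1$ be the homology of $d_1$, and let $E^2$ be the homology of the differential induced by $d_2$ on $E^1$. The \emph{leading form} $\bar z$ of an element $z$ is its component of highest $y$-degree. If $z$ is a $\mu$-cycle, then $\bar z$ defines classes in $E^1$ and $E^2$.

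\begin{lemma}\label{lead}
If the leading forms of a family of $\mu$-cycles give a basis of $E^1$, or of $E^2$, then the cycles give a basis of $H_\mu(M)$.
\end{lemma}
\begin{proof}
These are two successive pages of the spectral sequence of the filtration by $y$-degree, which is finite in each total degree. By hypothesis, the page in question has a basis of permanent cycles. So the spectral sequence degenerates there.
\end{proof}

For a product $M\otimes N$ of two non-free indecomposables, we have $d_1=\delta_\mu\otimes1+1\otimes\delta_\mu$. Thus
\begin{equation}\label{kunneth}
E^1=H_\mu(M)\otimes H_\mu(N).
\end{equation}
Now consider $S(W)$, with $W$ indecomposable and not free. Let $K$ and $C$ be the kernel and cokernel of $\delta_\mu:Y\to X$; each has dimension at most one. The map $d_1$ is the derivation extending $\delta_\mu|_Y$. Since the homology of $x\,\partial/\partial y$ on $\F[x,y]$ is $\F[y^2]$, we have
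\begin{equation}\label{E1}
E^1=\F[y_1^2,y_2^2,\dots]\otimes S(C)\otimes(\F\oplus K).
\end{equation}
Squares are killed by the part of $\Delta_i$ which lowers the $y$-degree by one. It follows that $d_2$ acts on \eqref{E1} as a derivation of the first factor, linearly over the other two. For $y\in Y$ and $\mu\neq\infty$, we have $\Delta_2y=\mu\Delta_1y$ in $C$, so
\begin{equation}\label{d2}
d_2(y^2)=(\Delta_2y)^2+\mu(\Delta_1y)^2=(\mu^2+\mu)(\Delta_1y)^2\quad\text{in }E^1.
\end{equation}
If $\mu$ is rational and $G_\mu=\langle\sigma\rangle$, then $n(y):=y\,\sigma(y)$ is a $\mu$-cycle. For $\tau\in G\setminus G_\mu$,
\begin{equation}\label{tau}
(\tau+1)n(y)=(\tau y+y)^2+(\tau y+y)(\sigma y+y)=(\tau y+y)^2\quad\text{in }H_\mu(S(W)).
\end{equation}

\section{Ladders, Strings and Chains}\label{ladders}

The constructions in this section take place in a symmetric algebra $S$. They also apply to $M\otimes N$, regarded as the bilinear component of $S(M\oplus N)$.

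Let $S\langle\xi_1,\xi_2\rangle$ be the skew polynomial ring in which $\xi_1\xi_2=\xi_2\xi_1$ and $\xi_ih=\sigma_i(h)\xi_i$ for $h\in S$. (This is a convenient form of the usual cup product on cochains for the minimal resolution of $G$.) A \emph{ladder} of length $c$ is an element
$$f=\sum_{i=0}^cf_i\,\xi_1^i\xi_2^{c-i}\qquad(f_i\in S)$$
which commutes with $\xi_1+\xi_2$. Since $[\xi_i,h]=\Delta_i(h)\xi_i$, the condition is
$$\Delta_2f_0=0,\qquad\Delta_1f_{i-1}=\Delta_2f_i\quad(1\le i\le c),\qquad\Delta_1f_c=0.$$
The polynomials $r_i:=\Delta_2f_i$, for $1\le i\le c$, are killed by both $\Delta_1$ and $\Delta_2$. We call these invariants the \emph{rungs} of $f$. A ladder of length $c\geq1$ is the same thing as a homomorphism $L_{-c}\to S$, with $y_{i+1}\mapsto f_i$ and $x_i\mapsto r_i$. A ladder of length $0$ is an invariant.

A product of ladders is a ladder. If $y,y'\in Y$ and $\Delta_2y=\Delta_1y'$, then
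\begin{equation}\label{square}
(y\xi_1+y'\xi_2)^2\quad\text{is a ladder of length }2.
\end{equation}
Indeed, $[\xi_1+\xi_2,\,y\xi_1+y'\xi_2]=\Delta_1(y)\xi_1^2+\Delta_2(y')\xi_2^2$ is central. If $f$ and $f'$ are ladders, then
\begin{equation}\label{rungs}
\Tr(f_if'_j)=r_{i+1}r'_j+r_ir'_{j+1},
\end{equation}
where rungs out of range are zero. By induction on $i$, every product $r_ir'_j$ is a transfer.

For $\mu\in\F$, let the skew polynomial ring act on $S$ by $\xi_1\mapsto\mu\sigma_1$ and $\xi_2\mapsto\sigma_2$. For $\mu=\infty$, use $\xi_1\mapsto\sigma_1$ and $\xi_2\mapsto0$. In both cases $\xi_1+\xi_2$ acts as $\delta_\mu$ plus a scalar. So the operator $f[\mu]$ defined by a ladder $f$ takes $\mu$-cycles to $\mu$-cycles. Put $f(\mu):=f[\mu]1$; this is the image of the basis vector of $H_\mu(L_{-c})$. If the $y$-degree of $f(\mu)$ is the largest $y$-degree of the $f_i$, then
\begin{equation}\label{leadprod}
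\overline{f[\mu]z}=\overline{f(\mu)}\cdot\bar z.
\end{equation}

A \emph{string} $g$ of length $a$ is a homomorphism $L_a\to S$. It consists of invariants $s_0,\dots,s_a$ and polynomials $g_1,\dots,g_a$ with $\Delta_1g_j=s_{j-1}$ and $\Delta_2g_j=s_j$. The \emph{concatenation} of $g$ with a string $g'$ of length $b$ is the string
$$(g_1s'_0,\dots,g_as'_0,\ s_ag'_1,\dots,s_ag'_b)$$
of length $a+b$. For a ladder $f$ of length $c\le a$, define the \emph{transvectants}
\begin{equation}\label{tvstring}
\langle f,g\rangle_j:=\sum_{i=0}^cf_is_{i+j}+\sum_{i=1}^cr_ig_{i+j}\qquad(0\le j\le a-c).
\end{equation}

Fix $\lambda\in\F$ and an indeterminate $t$. Put
$$\omega:=\lambda^2+\lambda,\qquad\theta:=\lambda+t,\qquad D:=\Delta_2+\theta\Delta_1.$$
A \emph{$\lambda$-chain} of length $m$ is a polynomial $g=\sum_{j=1}^mg_jt^{j-1}\in S[t]$ with $Dg\equiv0\pmod{t^m}$. The coefficients of $s:=\Delta_1g=\sum_j s_jt^{j-1}$ are then invariant, so a $\lambda$-chain is the same thing as a homomorphism $B_{m,\lambda}\to S$. For a ladder $f$ of any length $c$, and for $0\le j<m$, define
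\begin{equation}\label{tvchain}
\langle f,g\rangle_j:=\text{the coefficient of $t^j$ in }\ \sum_{i=0}^cf_i\theta^is+\sum_{i=1}^cr_i\theta^{i-1}g.
\end{equation}

Let $h$ be a second $\lambda$-chain, of length $n\ge m$, and put $u:=\Delta_1h$. If $n\ge2$, define
\begin{equation}\label{star}
g*h:=gh+(\theta^2+\theta)\frac{dg}{dt}\,u+m\omega\,s_mh_2t^{m-1}\pmod{t^m}.
\end{equation}
This is a $\lambda$-chain of length $m$. To see this, differentiate the identity $Dg=s_mt^m$ to get $D(dg/dt)=s+ms_mt^{m-1}$. Modulo $t^m$, applying $D$ to the three terms of \eqref{star} gives
$$(\theta^2+\theta)su,\qquad(\theta^2+\theta)su+m\omega s_mu_1t^{m-1},\qquad m\omega s_mu_1t^{m-1},$$
and these add up to zero. If $m=n=1$ and $\omega\ne0$, define instead
\begin{equation}\label{starone}
g*h:=\omega g_1u_1+g_1h_1t.
\end{equation}
This is a $\lambda$-chain of length $2$, because $\delta_\lambda(g_1h_1)=\omega s_1u_1$. Both products are $R$-linear in $g$.

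Each non-free indecomposable module carries a \emph{tautological} ladder, string or chain, namely its identity map.

\begin{proposition}\label{tensor}
Apply the operations above to tautological ladders, strings and chains.
\begin{enumerate}
\item[(a)] Let $W$ be a non-free indecomposable module, and let $z$ run over the basis of $H_\mu(W)$ listed in section~\ref{prelim}. Then the cycles $f[\mu]z$ give a basis of $H_\mu(L_{-c}\otimes W)$. In particular, the product of ladders is an equivalence $L_{-c-c'}\to L_{-c}\otimes L_{-c'}$.
\item[(b)] Concatenation is an equivalence $L_{a+b}\to L_a\otimes L_b$.
\item[(c)] For $\lambda\in\F$, multiplication by $x_0$ is an equivalence $B_{m,\lambda}\to B_{m,\lambda}\otimes L_a$.
\item[(d)] $B_{m,\lambda}\otimes B_{n,\lambda'}$ is free if $\lambda\ne\lambda'$.
\item[(e)] If $m\le n$ and $n\ge2$, the chains $u_ng$ and $g*h$ give an equivalence $B_{m,\lambda}\oplus B_{m,\lambda}\to B_{m,\lambda}\otimes B_{n,\lambda}$.
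\item[(f)] If $\omega\neq0$, the chain $g*h$ gives an equivalence $B_{2,\lambda}\to B_{1,\lambda}\otimes B_{1,\lambda}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Parts (a)--(d) follow at once from \eqref{kunneth}, \eqref{leadprod} and Lemma~\ref{lead}. In (e) and (f), both sides have homology only at $\mu=\lambda$.

In (e), $E^1$ has basis $g_1h_1$, $s_mh_1$, $g_1u_n$, $s_mu_n$. The chain $u_ng$ supplies the last two. The first entry of $g*h$ has leading form $g_1h_1$. Applying $\Delta_1$ to its last entry gives an element with leading form
$$\sum_{i+j=m+1}(s_ih_j+g_iu_j).$$
The class of this form in $E^1$ is $s_mh_1$ if $m<n$, and $s_mh_1+g_1u_n$ if $m=n$. So Lemma~\ref{lead} applies.

In (f), $d_1=0$ and $d_2(g_1h_1)=\omega s_1u_1$, so $E^2$ has basis $g_1u_1$, $s_1h_1$. The two cycles supplied by $g*h$ have leading forms $\omega g_1u_1$ and $s_1h_1+g_1u_1$.
\end{proof}

\begin{lemma}\label{transvect}
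Transvectants are invariant. If $M=L_a$ or $M=B_{m,\lambda}$, then $(L_{-c}\otimes M)^G$ is spanned by the transvectants of the tautological ladder with the tautological string or chain, and the products $r_i\otimes x$ with $x\in X$.
\end{lemma}
\begin{proof}
Compare the coefficients of $f_i$ and $r_i$ after applying $\Delta_1$ and $\Delta_2$. This shows that $\sum f_i\otimes p_i+\sum r_i\otimes q_i$ is invariant if and only if the $p_i$ are invariant, $\Delta_1q_i=p_{i-1}$ and $\Delta_2q_i=p_i$. The elements \eqref{tvstring} and \eqref{tvchain} satisfy these conditions. For $c=0$ they span $M^G=X$.

Suppose $c\ge1$. After subtracting products $r_i\otimes x$, we may assume $q_i\in Y$. Since $\Delta_1$ is injective on $Y$, the equations $\Delta_1q_{i+1}=\Delta_2q_i$ determine the invariant from $q_1$. For $L_a$, they say that $q_{i+1}$ is obtained from $q_i$ by raising every index by one. Hence $q_1$ lies in the span of $y_1,\dots,y_{a-c+1}$. For $B_{m,\lambda}$ there is no restriction on $q_1$. In both cases $\langle f,g\rangle_j$ is the invariant with $q_1=y_{j+1}$.
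\end{proof}

\section{Indecomposable Representations}\label{indec}

We attach to each indecomposable module $W$ a set $\cN(W)$ of invariants and a list of \emph{basic ladders} in $S(W)$.

In $S(B_{m,\lambda})$, put $n_i:=y_i^2+x_iy_i$ and $u_{ij}:=x_iy_j+x_jy_i$. Following \cite[\S3]{SS}, define
\begin{equation}\label{Ni}
N_i:=n_i+\omega\sum_{j=1}^iu_{i-j+1,i+j}+\sum_{j=1}^{i-1}u_{i-j,i+j}+\sum_{j=1}^{i-1}u_{i-j,i+j-1},
\end{equation}
whenever all the indices which occur with non-zero coefficient are at most $m$. Every term is fixed by $\sigma_1$, and
$$\Delta_2n_i=\omega x_i^2+x_ix_{i-1}+x_{i-1}^2,\qquad\Delta_2u_{ij}=x_ix_{j-1}+x_{i-1}x_j.$$
Under $\Delta_2$, the three sums in \eqref{Ni} telescope to $\omega x_i^2$, $x_ix_{i-1}$ and $x_{i-1}^2$. So $N_i$ is invariant. Its leading form is $y_i^2$.

\smallskip\noindent
\emph{Type 1: $W$ is a permutation module}, that is, $L_0$, $\F G$, or $B_{1,\mu}$ with $\mu$ rational. Here $\cN(W)$ consists of the product of the permuted basis, and there are no basic ladders.

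\smallskip\noindent
\emph{Type 2: $W=L_{-m}$ with $m\geq 1$.} This is a quotient of $B_{2m+1,0}$, and $\cN(W)$ consists of the images of $N_1,\dots,N_{m+1}$. The only basic ladder is the tautological one.

\smallskip\noindent
\emph{Type 3: $W=L_m$ with $m\ge1$.} Here $\cN(W):=\{N_G(y_1),\dots,N_G(y_m)\}$, and the basic ladders are
$$\nu_j:=(y_j\xi_1+y_{j+1}\xi_2)^2\qquad(1\le j<m).$$

\smallskip\noindent
\emph{Type 4: $W=B_{m,\lambda}$ is not a permutation module.} Put $(m',\gamma):=(m,\omega)$ if $\omega\ne0$, and $(m',\gamma):=(m+1,1)$ if $\omega=0$. Put $\ell:=\lfloor m'/2\rfloor$, so that $\ell<m$, and
$$\cN(W):=\{N_1,\dots,N_\ell,N_G(y_{\ell+1}),\dots,N_G(y_m)\}.$$
Let $\rho_j:=\bigl(y_j\xi_1+(\lambda y_j+y_{j-1})\xi_2\bigr)^2$, which is a ladder by \eqref{square}. The basic ladders are $\nu_j:=\rho_j$ for $\ell+2\le j\le m$, and the \emph{special} ladder
$$\nu_{\ell+1}:=\begin{cases}\rho_{\ell+1}+N_\ell\,\xi_2^2&\text{if $m'$ is even},\\
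N'\xi_1+(\lambda N'+\gamma x_my_1)\xi_2&\text{if $m'$ is odd}.\end{cases}$$
In the second case, the only term in the expression \eqref{Ni} for $N_{\ell+1}$ with an index larger than $m$ is $\gamma u_{1,m+1}$, and $N'$ is obtained by deleting this term. Thus $\Delta_1N'=0$ and $\Delta_2N'=\gamma x_1x_m$, which shows that $\nu_{\ell+1}$ is a ladder.

\smallskip
For a set $J$ of basic ladders, let $\nu_J$ be their product in order of decreasing index, and let $c(J)$ be its length. We take $\nu_\emptyset=1$. Define
$$E(W):=\bigoplus_JL_{-c(J)}\ \oplus\ \bigoplus_JL_{-c(J)}\otimes W.$$
The second sum is present only for types 3 and 4, and runs over the sets $J$ which contain no special ladder. The ladders $\nu_J$ and multiplication define a homomorphism $\F[\cN(W)]\otimes E(W)\to S(W)$.

\begin{theorem}\label{structure}
There is a direct sum $U$ of modules $\F[G/H]$ with $|H|=2$, and a homomorphism $U\to S(W)$, such that
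$$\bigl(\F[\cN(W)]\otimes E(W)\bigr)\oplus U\longrightarrow S(W)$$
is an equivalence. For type 2, and for type 4 with $\lambda$ not rational, $U=0$.
\end{theorem}

The proof is given in subsection~\ref{structure-proof}. For type 2 the theorem already yields a minimal generating set.

\begin{corollary}\label{minimal}
If $V^*=L_{-m}$, then $R$ is minimally generated by $x_1,\dots,x_m$, $N_1,\dots,N_{m+1}$ and the transfers of the square-free monomials of degree at least $3$ in $y_1,\dots,y_{m+1}$.
\end{corollary}
\begin{proof}
Put $A:=\F[N_1,\dots,N_{m+1}]$, and let $\mathfrak a$ be the ideal of $S$ generated by the $x_i$ and the $N_j$, or equivalently by the $x_i$ and the $y_j^2$. By Lemma~\ref{equiv}(iii), $S=A\oplus AV^*\oplus F$ with $F$ free. Hence $R=A\oplus AX\oplus\Tr(S)$. The square-free monomials in the $y_j$ generate $S$ over $A[X]$, and by \eqref{rungs} the transfers of degree two span $X^2$. So the listed elements generate $R$.

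Minimality is clear in degrees one and two. Since $R_+\subseteq\mathfrak a$, every element of $R_+^2$ of degree at least $3$ lies in $A+AX+\Tr(\mathfrak a)$. Let $h$ be a combination of square-free monomials in the $y_j$ of degree $d\ge3$, with $\Tr(h)\in R_+^2$. Then $\Tr(h)\in\Tr(\mathfrak a)$, so $h\in\mathfrak a+\ker\Tr$. But $\ker\Tr=A+AV^*+\Delta_1F+\Delta_2F$ is contained in $\mathfrak a$ in degree $d$. Therefore $h\in\mathfrak a$, and $h=0$.
\end{proof}

For $m=2$ and $m=3$ this gives $6$ and $12$ generators, in agreement with the computer calculations in \cite[\S4]{SS}.

\subsection{\rm The Proof of Theorem~\ref{structure}}\label{structure-proof}\hfil

\medskip
For type 1, $G$ permutes the monomials in the given basis, and the fixed monomials are the powers of the element of $\cN(W)$. We take $U$ to be the span of the orbits of length two; the remaining orbits span a free module.

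For the other types we fix $\mu$ and use Proposition~\ref{tensor}(a) to write down a basis for the homology of the source. Throughout, $M$ runs over the monomials in the elements of $\cN(W)$. A summand $\F[G/G_\mu]$ of $U$ contributes only to $H_\mu$, so we may construct $U$ one rational point at a time.

\smallskip\noindent
\emph{Type 2.} Let $f$ be the tautological ladder. We have $C=0$ and $K=\F f(\mu)$. The leading forms of the cycles $M$ and $Mf(\mu)$ are a basis of \eqref{E1}, so Lemma~\ref{lead} applies.

\smallskip\noindent
\emph{Type 3.} Put $(x,y):=(x_0,y_1)$ if $\mu\ne\infty$, and $(x,y):=(x_m,y_m)$ if $\mu=\infty$. Then $K=0$ and $C=\F x$. Let $Z$ be the family of cycles $M\nu_J(\mu)$. The basis of $H_\mu(\F[\cN(W)]\otimes E(W))$ maps to $Z\cup xZ$.

The leading form of $\nu_j(\mu)$ is $w_j^2$, where $w_j=\mu y_j+y_{j+1}$ if $\mu\ne\infty$ and $w_j=y_j$ if $\mu=\infty$. The $w_j$ together with $y$ are a basis of $Y$. By \eqref{leadprod}, the family $\bar Z$ of leading forms is a basis of $\F[w_1^2,\dots,w_{m-1}^2,y^4]$. Thus $E^1$ is a free $\F[x]$-module with basis $\bar Z\cup y^2\bar Z$.

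Suppose $\mu$ is not rational. The elements of $\bar Z$ are killed by $d_2$, being leading forms of cycles. By \eqref{d2}, $d_2(y^2)$ is a non-zero multiple of $x^2$. So $\bar Z\cup x\bar Z$ is a basis of $E^2$, as required.

Suppose $\mu$ is rational. By Lemma~\ref{lead}, the cycles $x^jz$ and $x^jn(y)z$, with $j\ge0$ and $z\in Z$, are a basis of $H_\mu(S(W))$. The class of $z$ is fixed by $G$, since it comes from the one dimensional space $H_\mu(L_{-c(J)})$. Let $\tau=\sigma_1$ if $\mu\ne\infty$, and $\tau=\sigma_2$ if $\mu=\infty$. By \eqref{tau},
$$(\tau+1)\bigl(x^jn(y)z\bigr)=x^{j+2}z\quad\text{in }H_\mu(S(W)).$$
For each $j$ and $z$, we give $U$ a summand $\F[G/G_\mu]$ whose generator maps to $x^jn(y)z$. These summands supply exactly the basis elements outside $Z\cup xZ$.

\smallskip\noindent
\emph{Type 4.} We may assume $\lambda\in\F$. First let $\mu\ne\lambda$. Then $K=C=0$, and the summands $L_{-c(J)}\otimes W$ have no homology at $\mu$. The leading form of $\nu_{\ell+1}(\mu)$ is a non-zero multiple of $y_{\ell+1}^2$. For $j>\ell+1$, the leading form of $\nu_j(\mu)$ is $((\mu+\lambda)y_j+y_{j-1})^2$, or $y_j^2$ if $\mu=\infty$. These forms are a basis for the span of $y_{\ell+1}^2,\dots,y_m^2$. Hence the leading forms of the cycles $M\nu_J(\mu)$ are a basis of $E^1=\F[y_1^2,\dots,y_m^2]$.

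Now let $\mu=\lambda$, so that $K=\F y_1$ and $C=\F x_m$. Expanding the square gives
\begin{equation}\label{rho}
\rho_j(\lambda)=y_{j-1}^2+\lambda x_{j-1}\bigl((\lambda+1)y_j+y_{j-1}\bigr)+x_{j-2}(\lambda y_j+y_{j-1}).
\end{equation}
We claim that $\nu_{\ell+1}(\lambda)$ has $y$-degree one, and that its leading form has class $\gamma x_my_1$ in $E^1$. If $m'$ is odd, then $\nu_{\ell+1}(\lambda)=\gamma x_my_1$. If $m'$ is even, the squares in $\rho_{\ell+1}(\lambda)$ and $N_\ell$ cancel. The class of what remains is determined by its coefficient of $x_my_1$, because the boundaries $d_1(y_iy_j)$ do not involve $x_m$. By \eqref{rho}, $\rho_{\ell+1}(\lambda)$ does not involve $x_m$, and the only term of $N_\ell$ involving $x_m$ is $\gamma u_{1m}$. This proves the claim.

Let $Z$ be the family of cycles $M\nu_J(\lambda)$ for which $J$ omits the special ladder. By \eqref{rho}, $\bar Z$ is a basis of $\F[y_1^2,\dots,y_{m-1}^2,y_m^4]$. So $E^1$ is a free $\F[x_m]$-module with basis
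$$\bar Z\cup y_1\bar Z\cup y_m^2\bar Z\cup y_m^2y_1\bar Z.$$
The basis of $H_\lambda(\F[\cN(W)]\otimes E(W))$ maps to the cycles $M\nu_J[\lambda]v$, where $J$ omits the special ladder and $v\in\{1,x_m,y_1,\nu_{\ell+1}(\lambda)\}$. By \eqref{leadprod} and the claim, their leading forms give the classes
\begin{equation}\label{four}
\bar Z\cup x_m\bar Z\cup y_1\bar Z\cup\gamma x_my_1\bar Z.
\end{equation}

If $\omega\ne0$, then $d_2(y_m^2)=\omega x_m^2$, and \eqref{four} is a basis of $E^2$.

If $\omega=0$, then $m\ge2$. The class of $y_1$ is fixed by $G$, since $\Delta_1y_1=\delta_\lambda y_2$. For $z\in Z\cup y_1Z$ and $j\ge0$, we give $U$ a summand $\F[G/G_\lambda]$ whose generator maps to $x_m^jn(y_m)z$. As in type 3, this summand supplies the classes of $x_m^jn(y_m)z$ and $x_m^{j+2}z$. The leading forms of these cycles complete \eqref{four} to a basis of $E^1$. \qed

\section{Arbitrary Representations}\label{arbitrary}

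Let $V$ be any finite dimensional representation of $G$, and write $V^*=W_1\oplus\dots\oplus W_n$ with each $W_i$ indecomposable. Let $\cN$ be the union of the sets $\cN(W_i)$.

A \emph{standard ladder} is a product $\nu_{J_1}\cdots\nu_{J_n}$, where $J_i$ is a possibly empty set of basic ladders of $W_i$. A \emph{standard string} is the concatenation, in order, of the tautological strings of a non-empty set of summands of type 3.

To form a \emph{standard chain}, choose a non-empty set of summands of type 4, all with the same parameter $\lambda$, and take their tautological chains. Multiply those of length one in pairs, using \eqref{starone}, until at most one of length one is left. List the resulting chains $h^{(1)},\dots,h^{(k)}$ in order of non-decreasing length, and use \eqref{star} to form
$$(\cdots(h^{(1)}*h^{(2)})*\cdots)*h^{(k)}.$$
One choice of pairing and ordering for each set of summands is enough.

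Finally, for each subgroup $H$ of order two, choose a basis of $V^*$ which is permuted by $H$. Let $\mathcal P_H$ be the set of products over the $H$-orbits of this basis.

\begin{theorem}\label{main}
The algebra $\F[V]^G$ is generated by:
\begin{enumerate}
\item[(i)] the elements of $\cN$;
\item[(ii)] the rungs of the standard ladders;
\item[(iii)] the transvectants $\langle f,g\rangle_j$, where $f$ is a standard ladder and $g$ is a standard string or a standard chain;
\item[(iv)] the transfers $\Tr(\beta)$, where $\beta$ is a monomial with all exponents at most $3$, and the relative transfers $\Tr_H^G(\beta)$, where $|H|=2$ and $\beta$ is a square-free monomial in the elements of $\mathcal P_H$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $R'$ be the sum of $R_+^2$ and the span of the listed elements. It is enough to show that $R_+\subseteq R'$.

Each variable satisfies a monic quartic equation over $R$. So the monomials with exponents at most $3$ generate $S$ over $R$, and $\Tr(S)\subseteq R'$. If $|H|=2$, then $S^H$ is spanned by transfers from the trivial subgroup and monomials in the elements of $\mathcal P_H$. Each element of $\mathcal P_H$ satisfies a monic quadratic equation over $R$. Hence $\Tr_H^G(S^H)\subseteq R'$.

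By Lemma~\ref{equiv}(i), when we look for the images in $S$ of the invariants of a module, we may now replace that module by the source of an equivalence. Take the tensor product of the equivalences of Theorem~\ref{structure} for $W_1,\dots,W_n$. A summand with a tensor factor $\F[G/H]$ is induced from $H$, so its invariants map into $\Tr_H^G(S^H)$. A summand involving a non-constant monomial in $\cN$ contributes only elements of $\cN$ and of $R_+^2$. By Proposition~\ref{tensor}(a), each remaining summand may be replaced by
$$L_{-c}\otimes M,\qquad M=\bigotimes_{i\in A}W_i.$$
Here $L_{-c}$ maps to $S$ by a standard ladder $f$, and the summands indexed by $A$ have type 3 or 4. We consider the possibilities for $A$.

If $A$ is empty, the invariants are constants or combinations of the rungs of $f$.

Suppose $A$ is non-empty and contains only summands of type 3. By Proposition~\ref{tensor}(b), we may replace $M$ by a standard string. By Lemma~\ref{transvect}, the invariants are then spanned by transvectants and elements of $R_+^2$.

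Suppose $A$ contains a summand of type 4. If two different parameters occur, then $M$ is free by Proposition~\ref{tensor}(d), and the invariants are transfers. If $A$ also contains a summand of type 3, then Proposition~\ref{tensor}(c) allows us to replace that factor by an invariant linear form. The invariants then map into $R_+^2$.

This leaves the case in which all the summands have type 4 and the same parameter $\lambda$. Proposition~\ref{tensor}(f) replaces $M$ by the tensor product of the modules corresponding to $h^{(1)},\dots,h^{(k)}$. All of these chains except possibly the first have length at least two. Applying Proposition~\ref{tensor}(e) $k-1$ times replaces $M$ by a sum of $2^{k-1}$ modules $B_{m,\lambda}$, where $m$ is the length of $h^{(1)}$. One of them maps to $S$ by the standard chain, and Lemma~\ref{transvect} applies to it. Since $*$ is $R$-linear in its first argument, each of the others maps to $S$ by the product of an element of $R_+$ and a chain of positive degree. These contribute only elements of $R_+^2$.
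\end{proof}

\begin{remark}
Suppose $V^*=B_{m,\lambda}$ with $\lambda\notin\{0,1,\infty\}$, and let $g$ be the tautological chain. Then $U=0$ in Theorem~\ref{structure}, so no relative transfers from subgroups of order two are needed. The ring $R$ is generated by $\cN$, the rungs of the $\nu_J$, the transvectants $\langle\nu_J,g\rangle_j$, and the transfers of the monomials dividing $y_1\cdots y_\ell(y_{\ell+1}\cdots y_m)^3$. The $x_j$ occur as the transvectants with $J=\emptyset$.
\end{remark}

\begin{remark}
The theorem also gives generators for the module of covariants $(S\otimes M)^G$: apply it to $V^*\oplus M$ and keep the generators of degree one in $M$. If $V$ is defined over a subfield $\F_0$, then the components of the generators with respect to a basis of $\F$ over $\F_0$ generate the invariants over $\F_0$.
\end{remark}

\section{Invariants Modulo Transfers}\label{mod}

In this section $\F$ has characteristic $p$ and $\Gamma$ is a finite group of order divisible by $p$. Let $P$ be a Sylow $p$-subgroup and $N$ its normaliser. For a representation $V$ of $\Gamma$, put $S:=\F[V]$ and
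$$\overline R(V):=S^\Gamma\Big/\sum_{Q<P}\Tr_Q^\Gamma(S^Q),$$
where $Q$ runs over the proper subgroups of $P$. The conjecture recorded in \cite[Conjecture~1.2]{E} asserts that $\overline R(V)$ is generated in degrees at most $|\Gamma|$. Rungs give a counterexample.

\begin{proposition}\label{example}
Let $p=2$ and $\Gamma=G$, and let $V^*$ be the sum of $d\ge4$ copies of $L_{-1}$. Then $\overline R(V)$ needs a generator of degree $d$. In particular, the conjecture fails for $d=5$, where $\dim V=15$.
\end{proposition}
\begin{proof}
Grade $S$ by the degrees in the $d$ summands. By Proposition~\ref{tensor}(a) and Lemma~\ref{equiv}(iii), a multilinear component involving $c\geq1$ summands is the direct sum of a standard ladder $L_{-c}$ and a free module. Its invariants are therefore spanned by rungs and transfers. By \eqref{rungs}, no non-zero element of multidegree $(1,\dots,1)$ in $\overline R(V)$ is decomposable. In $L_{-d}$ there are $d$ independent rungs, and the relative transfers from each of the three subgroups of order two span at most one dimension. So this component of $\overline R(V)$ is non-zero.
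\end{proof}

\begin{theorem}\label{dichotomy}
There is a number $b$ such that $\overline R(V)$ is generated in degrees at most $b$ for all $V$ if and only if $P$ is cyclic. If $P$ is not cyclic then, for every $d\geq1$, some $\overline R(V)$ needs a generator of degree $d$.
\end{theorem}

\begin{theorem}\label{prime}
If $|P|=p$, then $\overline R(V)$ is generated in degrees at most $[N:P]\max\{p,2p-4\}$. Hence the conjecture holds when $|P|=p$ and either $p\le3$ or $P$ is not normal.
\end{theorem}

The proofs are in subsections~\ref{noncyclic-proof}--\ref{prime-proof}. They use the Brauer quotient
$$\Br(M):=M^P\Big/\sum_{Q<P}\Tr_Q^P(M^Q).$$
This vanishes on modules induced from proper subgroups of $P$, and such modules are closed under tensor product with arbitrary modules. The following reduction is standard.

\begin{lemma}\label{brauer}
$\overline R(V)\cong\Br(S)^{N/P}$. If $\Br(S)$ is generated in degrees at most $b$, then $\overline R(V)$ is generated in degrees at most $[N:P]b$.
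\end{lemma}
\begin{proof}
By the Mackey formula, the map $S^\Gamma\to\Br(S)$ kills $\Tr_Q^\Gamma(S^Q)$ for $Q<P$, and sends $\Tr_P^\Gamma(h)$ to the class of $\Tr_P^N(h)$. So its image is $\Br(S)^{N/P}$. If an invariant is a sum of relative transfers from subgroups $Q<P$ to $P$, then applying $\Tr_P^\Gamma$ shows that it vanishes in $\overline R(V)$. The last statement is the bound of Fleischmann \cite{Fl} and Fogarty \cite{Fo} for the $p'$-group $N/P$.
\end{proof}

\subsection{\rm The Proof of Theorem~\ref{dichotomy}: non-cyclic Sylow subgroups}\label{noncyclic-proof}\hfil

\medskip
Let $\Phi$ be the Frattini subgroup of $P$. Then $E:=P/\Phi$ is elementary abelian of rank at least two. Take the product of the non-zero elements of $H^1(E,\F_p)$ if $p=2$, and the product of their Bocksteins if $p$ is odd. This class is not nilpotent, is fixed by $\operatorname{Aut}(E)$, and restricts to zero on every proper subgroup. Taking a power, we obtain a non-zero class $\zeta\in H^{e-1}(E,\F)$ with the last two properties and with $e\ge d$.

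Write $e=e_1+\dots+e_d$ with $e_i\ge1$. Let $U_i$ be the Heller shift $\Omega^{e_i}(\F)$ for the group $N/\Phi$, inflated to $N$, and put
$$V^*:=\bigoplus_{i=1}^d\operatorname{Ind}_N^\Gamma U_i.$$
If $g\notin N$, then $P\not\subseteq gNg^{-1}$. So, by the Mackey formula, the $i$th summand restricts to $N$ as $U_i\oplus U_i'$, where $U_i'|_P$ is a sum of modules induced from proper subgroups. Hence the multilinear component of $\Br(S)$ indexed by a non-empty set $A\subseteq\{1,\dots,d\}$ is $\Br(\bigotimes_{i\in A}U_i)$.

Every maximal subgroup of $P$ contains $\Phi$, so this Brauer quotient can be computed over $E$. Put $e_A:=\sum_{i\in A}e_i$. Up to projective summands, $\bigotimes_{i\in A}U_i$ is $\Omega^{e_A}(\F)$. The component is therefore the quotient of the Tate cohomology group $\widehat H^{-e_A}(E,\F)$ by the corestrictions from proper subgroups. Up to sign, multiplication of components with disjoint index sets is induced by the cup product.

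Benson and Carlson \cite[Theorem~3.1]{BC} proved that all products of Tate cohomology classes of negative degree vanish when the ordinary cohomology ring has depth at least two. This applies to $E$. Thus the component of multidegree $(1,\dots,1)$ contains no non-zero decomposable element of $\Br(S)$.

By Tate duality, this component is dual, as an $N/P$-module, to the space of classes in $H^{e-1}(E,\F)$ which restrict to zero on all proper subgroups. That space contains the invariant $\zeta$. Since $N/P$ is a $p'$-group, the dual space also contains a non-zero invariant. By Lemma~\ref{brauer}, this is an indecomposable element of degree $d$ in $\overline R(V)$. \qed

\subsection{\rm The Proof of Theorem~\ref{dichotomy}: cyclic Sylow subgroups}\label{cyclic-proof}\hfil

\medskip
For $\F P$-modules $M_1,\dots,M_d$ and $A\subseteq\{1,\dots,d\}$, write $M_A:=\bigotimes_{i\in A}M_i$, and write $M$ for the full tensor product. Call an element of $\Br(M)$ \emph{decomposable} if it is a sum of products of invariants of $M_A$ and $M_{A^c}$, with $A$ and its complement $A^c$ both non-empty. The proof of the next lemma adapts the inclusion--exclusion identity due to Benson which is used in \cite{Fo}.

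\begin{slemma}\label{fusion}
If $P$ is cyclic, there is a number $d_0$, depending only on $P$, such that every element of $\Br(M)$ is decomposable whenever $d>d_0$.
\end{slemma}
\begin{proof}
Let $\mathcal C$ be the semisimplification of the category of $\F P$-modules \cite[\S2]{EO}. Its simple objects are the Jordan blocks of dimension prime to $p$, so it is a symmetric fusion category. Ostrik's theorem \cite{O} states that every symmetric fusion category over $\F$ has a symmetric tensor functor $F$ to the Verlinde category $\mathrm{Ver}_p$. Such a functor is exact and faithful.

The tensor automorphisms of $F$ are represented by the commutative Hopf algebra
$$\mathcal O=\bigoplus_{L\text{ simple}}F(L)^*\otimes F(L)$$
in $\mathrm{Ver}_p$ \cite[\S8]{D}. It has natural coactions $\rho_L:F(L)\to F(L)\otimes\mathcal O$, for all $L\in\mathcal C$, compatible with tensor products. Let $\epsilon$ be the projection of $\mathcal O$ onto the summand belonging to the unit object. Then $(1\otimes\epsilon)\rho_L$ is the image under $F$ of the projection of $L$ onto its trivial isotypic component.

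High symmetric powers of the non-trivial simple objects of $\mathrm{Ver}_p$ vanish \cite{V}. So the non-trivial simple subobjects of $\mathcal O$ generate a nilpotent ideal, and the quotient is an ordinary finite dimensional commutative algebra. Consequently there are algebra homomorphisms $g_1,\dots,g_{d_0}:\mathcal O\to\F$, not necessarily distinct, such that the product of their kernels is zero.

Suppose $d>d_0$. For $i\le d_0$, the map $\hat g_i:=(1\otimes g_i)\rho_{M_i}$ is an automorphism of $F(M_i)$, and $\rho_{M_i}-\hat g_i\otimes1$ has image in $F(M_i)\otimes\ker g_i$. Tensoring these differences and multiplying in $\mathcal O$ gives zero. Expand the product and apply $\epsilon$ to get
$$\sum_{A\subseteq\{1,\dots,d_0\}}(-1)^{|A|}F(\pi_A)\otimes\bigotimes_{i\le d_0,\ i\notin A}\hat g_i=0,$$
where $\pi_A$ projects $M_A$ onto a maximal trivial summand $T_A$. The term with $A=\emptyset$ is invertible. It follows that
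$$\psi:\bigoplus_{\emptyset\ne A\subseteq\{1,\dots,d_0\}}T_A\otimes M_{A^c}\longrightarrow M$$
is an epimorphism in $\mathcal C$, and hence splits there.

Write $M=M'\oplus M''$, where $M''$ is the sum of the Jordan blocks of dimension divisible by $p$. These blocks are induced from the subgroup of index $p$, so $\Br(M'')=0$. The endomorphism ring of $M$ in $\mathcal C$ is the quotient of $\operatorname{End}_P(M')$ by its radical. So the composite of $\psi$ with the projection to $M'$ is a split surjection of modules. Therefore $\Br(M)$ is spanned by the images of the spaces $T_A\otimes(M_{A^c})^P$.
\end{proof}

Now write $V^*|_P$ as a sum of Jordan blocks $W_i$. Let $z_i$ be the orbit product of a module generator of $W_i$, and let $q_i\le|P|$ be its degree. Symonds' periodicity theorem \cite{Sy}, proved for $|P|=p$ in \cite{AF}, states that
\begin{equation}\label{period}
S(W_i)=\Bigl(\F[z_i]\otimes\bigoplus_{a<q_i}S^a(W_i)\Bigr)\oplus(\text{modules induced from proper subgroups}).
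\end{equation}
So $\Br(S)$ is generated by the $z_i$ and the invariants of the modules $\bigotimes_iS^{a_i}(W_i)$ with $a_i<|P|$. By Lemma~\ref{fusion}, we need only those with at most $d_0$ non-zero exponents $a_i$. Thus $\Br(S)$ is generated in degrees at most $d_0|P|$, and Lemma~\ref{brauer} completes the proof. \qed

\subsection{\rm The Proof of Theorem~\ref{prime}}\label{prime-proof}\hfil

\medskip
If $p=2$, then $S$ is a permutation module for $P$, and $\Br(S)$ is generated by orbit products of degree at most $2$. Suppose $p$ is odd. For $a<p$, the multiplication map $W_i^{\otimes a}\to S^a(W_i)$ splits. By \eqref{period} and Lemma~\ref{brauer}, it suffices to show that every element of $\Br(M)$ is decomposable when $M_1,\dots,M_d$ are Jordan blocks and $d\ge2p-3$.

Embed $P$ in $SL_2(\F)$, and regard the Jordan block of dimension $a+1$ as the simple module $L(a)$, for $0\le a\le p-1$. Each $M_A$ is a tilting module \cite[Part~II, Chapter~E]{J}. So it is a sum of modules $L(a)$ with $a\le p-2$ and of indecomposable tilting modules of highest weight at least $p-1$. The latter are summands of tensor products with $L(p-1)$, and hence are free over $P$. Call $A$ \emph{even} if $\sum_{i\in A}(\dim M_i-1)$ is even. In that case only even $a$ occur in $M_A$.

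The Casimir element $(h+1)^2+4fe$ of $\mathfrak{sl}_2$ commutes with $SL_2(\F)$ and acts on $L(a)$ by $(a+1)^2$. Let $C_A$ be the operator on $M$ given by its action on $M_A$, and put
$$q(z):=\prod_{j=2}^{(p-1)/2}\frac{z-j^2}{1-j^2}.$$
Then $q(1)=1$, and $q((a+1)^2)=0$ for $0<a<p-2$. Since $p-2$ is odd, it follows that for even $A$ the operator $q(C_A)$ acts on $M_A$ as the projection onto its trivial summands, plus a map which factors through a free $\F P$-module. So if $v\in M^P$, and $A$ is even, proper and non-empty, then the class of $q(C_A)v$ is decomposable.

Among the first $2p-4$ indices we can choose disjoint even sets $A_1,\dots,A_{p-2}$, each with one or two elements. For $\chi\in\{0,1\}^{p-2}$, let $A(\chi)$ be the union of the $A_j$ with $\chi_j=1$. The actions of $e$, $f$ and $h$ on the factor $M_{A(\chi)}$ are linear functions of $\chi$. Therefore $q(C_{A(\chi)})$ is a polynomial of degree at most $p-3$ in the $p-2$ variables $\chi_j$, with operator coefficients. As in the proof of the Chevalley--Warning theorem, every monomial omits some variable, and so
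$$\sum_\chi(-1)^{\chi_1+\dots+\chi_{p-2}}\,q(C_{A(\chi)})=0.$$
The term with $\chi=0$ is the identity. Applying this relation to $v$ shows that its class is decomposable.

For the final assertion, the bound equals $|N|$ when $p\le3$. It is always less than $2|N|$, which is at most $|\Gamma|$ when $P$ is not normal. \qed

\end{document}
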